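\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Open Problem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\tin}{\operatorname{in}}
\newcommand{\tout}{\operatorname{out}}

\title{Shortest Reconfiguration of Arbitrary Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider shortest sequences of token jumps between two $s$-$t$-separators of size $k$ in an $n$-vertex graph. Gomes, Legrand-Duchesne, Mahmoud, Mouawad, Okamoto, dos Santos, and van der Zanden showed that such a sequence can be found in time $2^{2^{\Oh(k^2)}}n^{\Oh(1)}$ if the separators are minimum. We remove this hypothesis and lower the running time. Our algorithm takes time $2^{2^{\Oh(k)}}n^{\Oh(1)}$ on arbitrary separators and time $2^{\Oh(k\log k)}n^{\Oh(1)}$ on minimum separators. The exponent $k\log k$ is optimal unless \textsc{CNF-SAT}, with $N$ variables and clauses of any length, can be solved in time $2^{o(N)}$ up to a polynomial factor. The algorithm rests on a structural result: some shortest sequence splits into $\Oh(k)$ monotone sweeps. It follows that reconfiguration of arbitrary separators by jumps belongs to \textsf{NP}. These results answer both open problems of the above authors for token jumping.
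\end{abstract}

\section{Introduction}
This paper is about moving from one separator to another in as few steps as possible. Let $s$ and $t$ be non-adjacent vertices of an $n$-vertex graph $G$. An \emph{$s$-$t$-separator}, or just a \emph{separator}, is a subset of $V(G)\setminus\{s,t\}$ that meets every $s$-$t$-path. We view it as a set of tokens. A \emph{jump} moves one token to any unoccupied vertex, provided that the result is again a separator. For separators $A$ and $B$ of the same size $k\ge1$, let $d(A,B)$ be the least number of jumps that transform $A$ into $B$. The token jumping version of \textsc{Vertex Separator Reconfiguration} (\textsc{TJ-VSR}) asks whether $d(A,B)$ is finite, and we want to compute $d(A,B)$. We write $\lambda$ for the minimum size of a separator and call $e=k-\lambda$ the \emph{excess}. The case $e=0$ is \textsc{Minimum Separator Reconfiguration} (\textsc{TJ-MSR}).

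\paragraph{Motivation.}
When $e=0$, Menger's theorem confines each token to one of $k$ disjoint paths, and no token ever has to turn back. Both properties are lost for positive excess. A token may leave its part of the graph to help elsewhere, and it may be necessary to undo some progress in order to free that token. We show that the excess bounds the amount of such backtracking, even in a shortest sequence.

\paragraph{Related work.}
\textsc{TJ-VSR} was introduced by Gomes, Nogueira, and dos Santos~\cite{GNS}, and it is \textsf{NP}-complete on bipartite graphs. It generalizes the reconfiguration of vertex covers in bipartite graphs, for which Lokshtanov and Mouawad~\cite{LM} proved \textsf{NP}-completeness and an $\Oh(n^4)$ bound on the length of shortest sequences.

The closest work is that of Gomes et al.~\cite{MSR} on minimum separators. They show that reachability is then decidable in polynomial time, whereas computing $d(A,B)$ is \textsf{NP}-hard. Their main algorithm computes $d(A,B)$ in time $(3^{2k^2+2k}+2)!\cdot n^{\Oh(1)}$, and we know of no later improvement. Beyond minimum separators, they sketch an algorithm for sequences of minimal separators with both $k$ and the number of steps as parameters. They ask whether \textsc{TJ-VSR} is in \textsf{NP}, and whether reconfiguration by jumps or by slides is fixed-parameter tractable in $k$ alone. They also propose to study separators of small excess.

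\paragraph{Our results.}
Throughout the paper, let
\[
w=k\binom{k+e}{e}.
\]
Our main result, Theorem~\ref{thm:main}, finds a shortest sequence of jumps between \emph{any} two separators of size $k$ in time $(2w)^{\Oh((e+1)w)}n^{\Oh(1)}$. The dependence on $k$ compares with~\cite{MSR} as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c}
 & Gomes et al.~\cite{MSR} & Theorem~\ref{thm:main}\\ \hline
minimum separators & $2^{2^{\Oh(k^2)}}$ & $2^{\Oh(k\log k)}$\\
fixed excess $e\ge1$ & open & $2^{\Oh(k^{e+1}\log k)}$\\
arbitrary separators & open & $2^{2^{\Oh(k)}}$
\end{tabular}
\end{center}
In the last two rows, fixed-parameter tractability was open even for reachability.

The key step is that some shortest sequence consists of at most $2e+2$ monotone sweeps. Hence $d(A,B)\le(2e+2)n$ whenever $d(A,B)$ is finite, and \textsc{TJ-VSR} is in \textsf{NP} (Theorem~\ref{thm:np}). For jumps between vertex covers of a bipartite graph, this lowers the bound of~\cite{LM} from $\Oh(n^4)$ to $\Oh(n^2)$. Finally, we show that an algorithm for minimum separators with exponent $o(k\log k)$ would solve \textsc{CNF-SAT} in subexponential time (Corollary~\ref{cor:lower}).

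\paragraph{Open problems.}
Our arguments need tokens to move freely, so the sliding half of the second question of~\cite{MSR} is not answered here. We also have no lower bound that explains the double exponential for large excess.

\begin{question}
Can $d(A,B)$ be computed in time $2^{k^{\Oh(1)}}n^{\Oh(1)}$ for arbitrary separators of size $k$?
\end{question}

\section{Preliminaries}
We write $[m]=\{1,\dots,m\}$. Since $0\le e\le k$, we have $k2^e\le w\le k4^k$.

\paragraph{Graphs.}
For $R\subseteq V(G)$, the set $N(R)$ consists of the vertices outside $R$ with a neighbor in $R$, and $N[R]=R\cup N(R)$. The function $|N(\cdot)|$ is submodular:
\[
|N(R\cup R')|+|N(R\cap R')|\le|N(R)|+|N(R')|.
\]
If $S$ is an inclusion-wise minimal separator, then the components of $s$ and of $t$ in $G-S$ both have neighborhood exactly $S$. We use tree decompositions, Menger's theorem, and maximum flows in the standard way.

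\paragraph{Typical sequences.}
A \emph{stretching} of a finite sequence is obtained by repeating some of its terms in place. The \emph{typical sequence} $\tau(a)$ of an integer sequence $a$ is obtained by applying the following rules for as long as possible. Delete one of two equal consecutive terms. If $j\ge i+2$ and all terms strictly between positions $i$ and $j$ lie in the closed interval with endpoints $a_i$ and $a_j$, delete those terms. Neither rule changes the minimum or the maximum.

\begin{proposition}[Bodlaender and Kloks~{\cite[Section~3]{BK}}]\label{prop:typical}
\leavevmode
\begin{enumerate}
\item[(i)] The sequence $\tau(a)$ does not depend on the order in which the rules are applied.
\item[(ii)] There are at most $\frac83 4^L$ typical sequences with terms in $\{0,\dots,L\}$.
\item[(iii)] If $\tau(a)=\tau(b)$, then $a$ and $b$ have stretchings $a^*$ and $b^*$ of equal length with $a^*_i\le b^*_i$ for all $i$.
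\end{enumerate}
\end{proposition}

\section{Sweeps and general observations}
To speak of the direction of a move, we record on which side of the separator each vertex lies.

\begin{definition}[Labelings]
A \emph{labeling} is a map $x\colon V(G)\to\{-1,0,1\}$ such that $x(s)=1$, $x(t)=-1$, and no edge joins a vertex labeled $1$ to a vertex labeled $-1$. Its \emph{zero set} is $Z(x)=x^{-1}(0)$ and its \emph{order} is $|x|=|Z(x)|$.
\end{definition}

The zero sets of labelings are exactly the separators. Relabeling any vertex other than $s$ and $t$ with $0$ gives a labeling. We compare labelings pointwise. The pointwise maximum $x\vee y$ and minimum $x\wedge y$ are labelings. Their zero sets contain $Z(x)\cap Z(y)$ and are contained in $Z(x)\cup Z(y)$, and
\begin{equation}\label{eq:modular}
|x\vee y|+|x\wedge y|=|x|+|y|.
\end{equation}

\begin{definition}[Schedules and sweeps]
A \emph{schedule} is a sequence $x_0,\dots,x_r$ of labelings with $|Z(x_{i-1})\cup Z(x_i)|\le k+1$ for all $i\in[r]$. It goes \emph{from $A$ to $B$} if $Z(x_0)=A$ and $Z(x_r)=B$. A vertex \emph{enters} at step $i$ if it belongs to $Z(x_i)\setminus Z(x_{i-1})$. The \emph{cost} is the total number of entries. A \emph{sweep} is a schedule that is non-decreasing or non-increasing.
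\end{definition}

The next lemma is a form of the known equivalence between token jumping and token addition/removal~\cite{KMM,GNS}.

\begin{lemma}\label{lem:schedule}
The minimum cost of a schedule from $A$ to $B$ is $d(A,B)$. A schedule of cost $c$ can be turned into a sequence of at most $c$ jumps in polynomial time.
\end{lemma}

\begin{proof}
A sequence of $c$ jumps gives a schedule of cost $c$, by choosing any labeling for each separator.

Conversely, take a schedule of cost $c$. Pass from each zero set to the next by adding the new vertices one by one and then deleting the old ones one by one. All sets obtained are separators of size at most $k+1$, and no two consecutive ones have size $k+1$. Discard those of size $k+1$. The remaining sets $A=R_0,\dots,R_m=B$ satisfy $|R_j\setminus R_{j-1}|\le1$, with equality for at most $c$ indices $j$.

We define sets $T_j\supseteq R_j$ of size $k$, starting with $T_0=A$. If $R_j\subseteq T_{j-1}$, let $T_j=T_{j-1}$. Otherwise $R_j\setminus T_{j-1}$ is a single vertex $v$. Since $|R_j|\le k$, some token of $T_{j-1}$ lies outside $R_j$, and we let it jump to $v$. This uses at most $c$ jumps and ends with $T_m=B$.
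\end{proof}

We will modify schedules by uncrossing, a technique familiar from monotonicity proofs in graph searching~\cite{BS}. Here the cost has to be controlled as well as the orders.

\begin{lemma}\label{lem:project}
Let $x_0,\dots,x_r$ be a sweep whose zero sets lie in a set $U$, and let $z$ be a labeling. Suppose that $|u\wedge z|\ge|z|$ for every labeling $u$ that lies between $x_0$ and $x_r$ and has $Z(u)\subseteq U$. Then $x_0\vee z,\dots,x_r\vee z$ is a sweep.
\end{lemma}

\begin{proof}
The new sequence is monotone. Consider two consecutive terms of the old one, named so that $x\le y$. Obtain $u$ from $x$ by labeling all of $Z(y)$ with $0$. Then $x\le u\le y$ and $Z(u)=Z(x)\cup Z(y)\subseteq U$.

Let $v\in Z(x\vee z)\cup Z(y\vee z)$. Then $z(v)\le0$ and $x(v)\le0$, so $u(v)\le0$. One of $x(v),y(v),z(v)$ is $0$, so one of $u(v),z(v)$ is $0$. Thus $v\in Z(u\vee z)$. By~\eqref{eq:modular} and the hypothesis,
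\[
|Z(x\vee z)\cup Z(y\vee z)|\le|u\vee z|=|u|+|z|-|u\wedge z|\le|u|\le k+1.\qedhere
\]
\end{proof}

\begin{lemma}[Sweeping lemma]\label{lem:sweeps}
If $d(A,B)$ is finite, then some minimum-cost schedule from $A$ to $B$ is a concatenation of at most $2e+2$ sweeps.
\end{lemma}

\begin{proof}
Inserting $x\vee y$ between consecutive labelings $x$ and $y$ gives a schedule of the same cost. So some minimum-cost schedule is a concatenation of sweeps, say with endpoints $z_0,z_1,\dots,z_m$. Choose the schedule and the sweeps to minimize $m$ and, subject to this, $\sum_i|z_i|$. We may assume that $m\ge3$. Consecutive sweeps go in opposite directions, since otherwise they could be merged. We claim that
\begin{equation}\label{eq:nopeak}
|z_i|<\max\{|z_{i-1}|,|z_{i+1}|\}\qquad\text{for }0<i<m.
\end{equation}

Fix $i$ and write $a=z_{i-1}$, $b=z_i$, $c=z_{i+1}$. After exchanging $s$ and $t$ and negating all labels if necessary, we have $a\ge b\le c$. Let $U$ be the union of the zero sets in the two sweeps from $a$ to $b$ and from $b$ to $c$. Every vertex of $U\setminus Z(a)$ enters at least once in these two sweeps. Let $\mathcal F$ be the set of labelings $z$ with $b\le z\le a\wedge c$ and $Z(z)\subseteq U$. It contains $b$.

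\emph{Step 1: $b$ has minimum order in $\mathcal F$.}
Let $z\in\mathcal F$ have minimum order. If $u$ lies between $b$ and $a$, or between $b$ and $c$, and $Z(u)\subseteq U$, then $u\wedge z\in\mathcal F$. By Lemma~\ref{lem:project}, taking the maximum with $z$ turns the two sweeps into a sweep from $a$ to $z$ and a sweep from $z$ to $c$.

No vertex $v$ enters more often than before. If $z(v)=-1$, its labels are unchanged, and if $z(v)=1$, it never enters. If $z(v)=0$, its new label is $0$ exactly when its old label is at most $0$. These moments are consecutive, because the old label first decreases and then increases. So $v$ enters at most once, and only if $a(v)=1$. In that case $v\in U\setminus Z(a)$, so $v$ also entered before. The new schedule therefore has minimum cost and $m$ sweeps. By our choice, $|b|\le|z|$.

\emph{Step 2: reversing the turn.}
Suppose that $|b|\ge\max\{|a|,|c|\}$. If $b\le u\le c$ and $Z(u)\subseteq U$, then $u\wedge a\in\mathcal F$, so $|u\wedge a|\ge|b|\ge|a|$. By Lemma~\ref{lem:project}, the maximum of the second sweep with $a$ is a non-decreasing sweep from $a$ to $a\vee c$. Likewise, the maximum of the first sweep with $c$ is a non-increasing sweep from $a\vee c$ to $c$. Use these two sweeps in place of the old ones.

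The label of a vertex $v$ is constant along one of the two new sweeps, since $(a\vee c)(v)$ equals $a(v)$ or $c(v)$. It is therefore monotone along their concatenation. So $v$ enters at most once, and only if $v\in U\setminus Z(a)$. Hence the cost does not increase. If $i\ge2$, the sweep ending at $a$ is non-decreasing and merges with the first new sweep. If $i\le m-2$, the sweep starting at $c$ is non-increasing and merges with the second. As $m\ge3$, one of these cases occurs, contrary to the choice of $m$. This proves~\eqref{eq:nopeak}.

We have $|z_0|=|z_m|=k$, so there is a first index $j$ with $|z_j|\le|z_{j+1}|$. Then $|z_0|>\dots>|z_j|$, and repeated use of~\eqref{eq:nopeak} gives $|z_{j+1}|<\dots<|z_m|$. All orders are at least $\lambda$. Thus $j\le e$ and $m-j-1\le e$.
\end{proof}

\begin{theorem}\label{thm:np}
If $d(A,B)$ is finite, then $d(A,B)\le(2e+2)n$. Consequently, \textsc{TJ-VSR} is \textsf{NP}-complete.
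\end{theorem}

\begin{proof}
A vertex enters at most once per sweep, so Lemmas~\ref{lem:schedule} and~\ref{lem:sweeps} give the bound. A shortest sequence is then a certificate of polynomial size. Hardness is known~\cite{GNS}.
\end{proof}

For the algorithm we need a slightly different normal form. A step from $x$ to $y$ is \emph{elementary} if $Z(x)=Z(y)$ or if $x$ and $y$ differ on exactly one vertex. In both cases one zero set contains the other. So a sequence with elementary steps is a schedule as soon as all its labelings have order at most $k+1$. Put $\gamma=4e+4$.

\begin{corollary}\label{cor:elementary}
If $d(A,B)$ is finite, then some minimum-cost schedule from $A$ to $B$ has only elementary steps and changes the label of each vertex at most $\gamma$ times.
\end{corollary}

\begin{proof}
A label changes at most twice per sweep, so the schedule of Lemma~\ref{lem:sweeps} has the second property. Refine each step from $x$ to $y$ as follows. Label the vertices of $Z(y)\setminus Z(x)$ with $0$, one at a time. Then, in one step, give all vertices outside $Z(x)\cup Z(y)$ their labels in $y$. Finally, give the vertices of $Z(x)\setminus Z(y)$ their labels in $y$, one at a time. Each intermediate map is $x$ or $y$ with additional zeros, so it is a labeling, and its order is at most $k+1$. Each vertex $v$ passes directly from $x(v)$ to $y(v)$, so the cost and the numbers of changes are preserved.
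\end{proof}

\section{Preprocessing by treewidth reduction}
The treewidth reduction theorem of Marx, O'Sullivan, and Razgon~\cite{MOR} preserves all minimal separators of size at most $k$ in a graph of treewidth $\Oh(k)$ for $e=0$, and $2^{\Oh(e\lambda)}$ otherwise. That would suffice for fixed-parameter tractability. To obtain our running times, we prove a version with treewidth $\Oh(w)$. It combines the search for highly connected sets of Diestel et al.~\cite{DJGT} with branching in the style of important separators~\cite{Marx,KL}.

A \emph{separation} is a pair $(X,Y)$ with $X\cup Y=V(G)$ and no edge between $X\setminus Y$ and $Y\setminus X$. In the terminology of~\cite{Bisection}, a set $W$ is \emph{unbreakable} if every separation with $|X\cap Y|\le k$ has $|W\cap X|\le k$ or $|W\cap Y|\le k$. In particular, if $|N(R)|\le k$, then $|W\cap N[R]|\le k$ or $|W\setminus R|\le k$. By Menger's theorem, we can test unbreakability, and find a violating separation, with one flow computation for each pair of $(k+1)$-subsets of $W$.

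\begin{lemma}\label{lem:relevant}
Let $W$ be unbreakable with $|W|>3k$. In time $2^{|W|}w\cdot n^{\Oh(1)}$ we can mark at most $2w$ vertices of $W$ so that no unmarked vertex of $W$ lies in a minimal separator of size at most $k$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the family of connected sets $R$ with
\[
s\in R,\qquad t\notin N[R],\qquad |N(R)|\le k,\qquad |W\cap N[R]|\le k.
\]
Every member satisfies $|N(R)|\ge\lambda$. We first enumerate the inclusion-wise maximal members.

Let $Q\ni s$ be a connected set contained in some member. Among the members containing $Q$, let $\cl(Q)$ be one that minimizes $|N(R)|$ and then maximizes $|R|$. To compute it, try all $Y\subseteq W$ with $|Y|\le k$. For each, find the minimum vertex cut between $Q$ and $(W\setminus Y)\cup\{t\}$ that avoids both sets and is farthest from $Q$, if there is one, and take the component of $Q$. The best of these components is $\cl(Q)$.

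Let $R^*$ be a maximal member containing $Q$. We claim that $R=\cl(Q)$ is contained in $R^*$. Let $R'$ be the component of $G[R\cap R^*]$ containing $Q$. If $|N(R')|<|N(R)|$, then $R'$ is a member, contrary to the choice of $R$. Hence $|N(R\cap R^*)|\ge|N(R')|\ge|N(R)|$, and submodularity gives $|N(R\cup R^*)|\le|N(R^*)|\le k$. The set $N[R\cup R^*]$ contains at most $2k$ vertices of $W$, so it misses more than $k$. By unbreakability it contains at most $k$. Thus $R\cup R^*\in\mathcal R$, and the claim follows from maximality.

Now fix a maximal member $R^*$. Let $R_0=\cl(\{s\})$, and list $N(R_0)$ according to a fixed order of $V(G)$. As long as $R_i\ne R^*$, connectivity implies that $N(R_i)$ meets $R^*$. Let $v$ be the first vertex in the list of $N(R_i)$ that belongs to $R^*$, let $j_i\in[k]$ be its position, and put $R_{i+1}=\cl(R_i\cup\{v\})$. By the claim, $R_{i+1}\subseteq R^*$. To list $N(R_{i+1})$, keep the surviving vertices of the old list in order and append the new ones in the fixed order.

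Since $R_{i+1}$ properly contains $R_i$, the choice of $R_i$ gives $|N(R_{i+1})|>|N(R_i)|$. So $R^*$ is reached after at most $e$ steps. The vertices listed before $v$ lie outside $R^*$, so they keep their positions, and therefore $j_{i+1}\ge j_i$. The positions determine the sets $R_i$. There are $\binom{k+e}{e}$ non-decreasing sequences over $[k]$ of length at most $e$. By trying them all, we obtain at most this many members of $\mathcal R$, including all maximal ones.

Mark $W\cap N[R]$ for each member $R$ obtained, and do the same with $s$ and $t$ exchanged. At most $2w$ vertices are marked. Let $S$ be a minimal separator of size at most $k$, and let $C_s$ and $C_t$ be the components of $s$ and $t$ in $G-S$. Since $N[C_t]$ avoids $C_s$, one of $N[C_s]$ and $N[C_t]$ contains at most $k$ vertices of $W$, say the first. Then $C_s$ lies in a maximal member $R^*$ of $\mathcal R$, and $S\subseteq N[C_s]\subseteq N[R^*]$. So all of $S\cap W$ is marked.
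\end{proof}

\begin{lemma}\label{lem:reduce}
In time $2^{\Oh(w)}n^{\Oh(1)}$ we can compute a graph $H$ with $A\cup B\cup\{s,t\}\subseteq V(H)\subseteq V(G)$, and a tree decomposition of $H$ with bags of size at most $8w$, such that
\begin{enumerate}
\item[(i)] a subset of $V(H)$ is a separator in $H$ if and only if it is one in $G$;
\item[(ii)] every minimal separator of $G$ of size at most $k$ lies in $V(H)$.
\end{enumerate}
Moreover, $\lambda$ and $d(A,B)$ are the same in $G$ and $H$.
\end{lemma}

\begin{proof}
Start with $H=G$. We maintain (i) and (ii), which imply that $\lambda$ is unchanged. Put $h=2w+2k+3$. The following recursive procedure receives a nonempty set $D$ with $|N(D)|<h$, initially $D=V(H)$. It forms $W$ by adding one vertex of $D$ to $N(D)$.
\begin{itemize}
\item If $|W|<h$, let $Q=\emptyset$.
\item If $|W|=h$ and some separation $(X,Y)$ shows that $W$ is not unbreakable, let $Q=X\cap Y$.
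\item Otherwise, abort and return the unbreakable set $W$.
\end{itemize}
In the first two cases, create the bag $W\cup(Q\cap D)$. Recurse on each component $D'$ of the subgraph induced by the vertices of $D$ outside this bag, and attach the resulting decompositions as children. The set $N(D')$ lies in the bag, so $|N(D')|<h$ in the first case. In the second case $D'$ avoids $Q$, so we may assume that $D'\subseteq X\setminus Y$. Then $N(D')\subseteq(W\setminus Y)\cup Q$, which has size at most $h-(k+1)+k<h$. There are at most $n$ calls. If none aborts, we have a tree decomposition with bags of size at most $h+k\le8w$.

If a call aborts, apply Lemma~\ref{lem:relevant} to $H$ and $W$. By the choice of $h$, some unmarked $v\in W$ lies outside $A\cup B\cup\{s,t\}$. Make the neighborhood of $v$ a clique, delete $v$, and restart. This does not affect which sets avoiding $v$ are separators, so (i) is preserved. A minimal separator of $G$ of size at most $k$ was a minimal separator of $H$, so it avoids $v$, and (ii) is preserved. There are at most $n$ restarts.

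A sequence of jumps in $H$ is also one in $G$. Conversely, intersect the sets of a sequence of jumps in $G$ with $V(H)$. By (i) and (ii) we obtain separators of $H$. They define a schedule from $A$ to $B$ whose cost is at most the number of jumps, and Lemma~\ref{lem:schedule} applies.
\end{proof}

\section{Fixed-parameter tractability for parameter $k$}
We now combine the two previous sections. The sweeping lemma limits how often the labels in a bag change. Between two such changes, typical sequences summarize the number of tokens below the bag, as they do for pathwidth in~\cite{BK}.

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be $s$-$t$-separators of size $k$ and excess $e$ in an $n$-vertex graph, and let $w=k\binom{k+e}{e}$. In time
\[
(2w)^{\Oh((e+1)w)}\,n^{\Oh(1)}
\]
we can compute a shortest sequence of jumps from $A$ to $B$, or conclude that there is none. This time is $2^{\Oh(k\log k)}n^{\Oh(1)}$ for $e=0$, and it is $2^{2^{\Oh(k)}}n^{\Oh(1)}$ for every $e$.
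\end{theorem}

We work in the graph $H$ of Lemma~\ref{lem:reduce}. We may assume that its decomposition is rooted, has $\Oh(n)$ nodes, and has at most two children per node. For a node $\nu$, let $X_\nu$ be its bag, let $V_\nu$ be the union of the bags in its subtree, and let $I_\nu=V_\nu\setminus X_\nu$. No edge joins $I_\nu$ to $V(H)\setminus V_\nu$.

\paragraph{Partial solutions.}
In a labeling of an induced subgraph, the conditions on $s$ and $t$ apply only if these vertices are present. A \emph{partial solution} at $\nu$ is a sequence of labelings of $H[V_\nu]$ such that
\begin{enumerate}
\item the first zero set is $A\cap V_\nu$ and the last is $B\cap V_\nu$;
\item all orders are at most $k+1$ and all steps are elementary;
\item each vertex changes its label at most $\gamma$ times.
\end{enumerate}
Its cost is again the number of entries. A \emph{solution} is a partial solution at the root. Its restriction to $V_\nu$ is a partial solution at $\nu$. By Lemma~\ref{lem:schedule} and Corollary~\ref{cor:elementary}, the minimum cost of a solution is $d(A,B)$.

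\paragraph{Signatures.}
For a labeling $x$, let $\load(x)=|Z(x)\cap I_\nu|$. Split a sequence of labelings of $H[V_\nu]$ into maximal \emph{runs} in which the labels on $X_\nu$ are constant. The \emph{signature} lists, for each run in order, the labels on $X_\nu$ and the typical sequence of the loads. A signature is \emph{tame} if each vertex of $X_\nu$ changes its label at most $\gamma$ times, all loads are at most $k+1$, and the loads within each run differ by at most $e+1$. If a sequence has a tame signature, so do its prefixes. Two sequences are \emph{equivalent} if they agree after consecutive repetitions are deleted. Equivalent sequences have the same cost and signature.

\begin{lemma}\label{lem:tame}
The restriction of a solution to $V_\nu$ has a tame signature. The number of tame signatures at $\nu$ is $(2w)^{\Oh((e+1)w)}$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be labelings of the solution that agree on $X_\nu$. The map equal to $y$ on $V_\nu$ and to $x$ elsewhere is a labeling of $H$. Hence $|x|-\load(x)+\load(y)\ge\lambda$. As $|x|\le k+1$, we get $\load(x)-\load(y)\le e+1$. The other conditions are immediate.

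A tame signature has at most $m=8\gamma w+1$ runs. The labels of a bag vertex are specified by its first label and at most $\gamma$ pairs consisting of a run and a new label. This leaves at most $m\bigl(3(3m+1)^\gamma\bigr)^{8w}$ possibilities for the number of runs and all bag labels. By Proposition~\ref{prop:typical}(ii), each run has at most $(k+2)\cdot\frac83 4^{e+1}$ possible typical sequences. Since $w\ge k2^e$, both this number and $m$ are $(2w)^{\Oh(1)}$. The bound follows.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $\Pi$ be a solution with restriction $P$ to $V_\nu$, and let $P'$ be a partial solution at $\nu$ with the same signature as $P$. There is a solution $\Pi'$ that is equivalent to $P'$ on $V_\nu$ and to $\Pi$ on $V(H)\setminus I_\nu$. Its cost is $\cost(\Pi)-\cost(P)+\cost(P')$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:typical}(iii) to each run. This stretches $P'$ and $\Pi$ to the same length so that, at every moment, they agree on $X_\nu$ and the load of $P'$ is at most that of $\Pi$. Use $P'$ on $V_\nu$ and $\Pi$ elsewhere. We obtain labelings of $H$ of order at most $k+1$, leading from $A$ to $B$.

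Each step combines an elementary step on $V_\nu$ with an elementary step on $V(H)\setminus I_\nu$, and the two agree on $X_\nu$. There are three cases.
\begin{itemize}
\item A bag vertex joins or leaves the zero set. Then both steps change only that vertex, and the combined step is elementary.
\item Some bag label changes, but the zeros in the bag stay the same. Then neither step changes its zero set, and the combined step is elementary.
\item No bag label changes. Then we perform the two steps one after the other, starting with one that does not increase the order, if there is one. The intermediate map is a labeling whose order is at most the larger of the orders before and after.
\end{itemize}
Each vertex of $V_\nu$ goes through the same labels as in $P'$, and each other vertex through the same labels as in $\Pi$. This gives the third condition on solutions and the formula for the cost.
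\end{proof}

\paragraph{Dynamic programming.}
We compute tables $\mathcal T_\nu$ from the leaves to the root. A partial solution at $\nu$ is a \emph{candidate} if its signature is tame and, for each child $\mu$, its restriction to $V_\mu$ is equivalent to a member of $\mathcal T_\mu$. For each signature that has a candidate, $\mathcal T_\nu$ stores a cheapest one, with consecutive repetitions deleted. A stored sequence has at most $\gamma n+1$ terms.

\begin{lemma}\label{lem:table}
Given the tables of the children, $\mathcal T_\nu$ can be computed in time $(2w)^{\Oh((e+1)w)}n^{\Oh(1)}$.
\end{lemma}

\begin{proof}
We treat two children; with fewer, omit the corresponding coordinates. For each choice of members $P^1$ and $P^2$ of their tables, build a directed graph on tuples $(i_1,i_2,\beta,\sigma)$. Here $i_j$ is a position in $P^j$, the labeling $\beta$ of $H[X_\nu]$ agrees with the labelings at these positions on shared vertices, and $\sigma$ is a tame signature whose last run has bag labels $\beta$. The first three coordinates describe a labeling of $H[V_\nu]$. Keep only the tuples for which it has order at most $k+1$.

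Put an arc between two tuples if each position advances by $0$ or $1$, the step between the two labelings is elementary, and the second signature results from the first by appending the new labeling. Appending is well defined by Proposition~\ref{prop:typical}(i). The weight of the arc is the number of vertices that enter.

A tuple is initial if both positions are first, the zero set is $A\cap V_\nu$, and $\sigma$ is the signature of this single labeling. It is final if both positions are last and the zero set is $B\cap V_\nu$. The candidates whose restrictions are equivalent to $P^1$ and $P^2$ are exactly the walks from initial to final tuples. In particular, the bound of $\gamma$ changes follows from tameness for bag vertices, and from $P^1$ and $P^2$ for the others. Weight equals cost, and the last tuple of a walk contains its signature. So shortest-path computations give a cheapest candidate for each signature. Lemma~\ref{lem:tame} bounds the number and the size of the graphs.
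\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every member of the root table is a solution, so this table is empty if $d(A,B)=\infty$. Assume that $d(A,B)$ is finite. Call a node \emph{active} if its table has been computed and its parent's table, if it has a parent, has not. We maintain that some minimum-cost solution $\Pi$ restricts, at every active node $\mu$, to a sequence equivalent to a member of $\mathcal T_\mu$. Initially no node is active.

When $\nu$ is processed, the invariant and Lemma~\ref{lem:tame} show that the restriction $P$ of $\Pi$ to $V_\nu$ is a candidate. So $\mathcal T_\nu$ contains some $P'$ with the same signature and no greater cost. Replace $\Pi$ by the solution given by Lemma~\ref{lem:exchange}. Every other node $\mu$ that remains active is incomparable with $\nu$, so $V_\mu\cap I_\nu=\emptyset$. Thus the invariant is preserved.

In the end, the root table contains a solution of cost $d(A,B)$. Lemma~\ref{lem:schedule} turns it into a shortest sequence of jumps in $H$, which is also a shortest sequence in $G$. The running time follows from Lemmas~\ref{lem:reduce} and~\ref{lem:table}. Finally, $w=k$ when $e=0$, and $w\le k4^k$ always.
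\end{proof}

\section{A matching lower bound for minimum separators}
We show that $k$ tokens can carry $\Omega(k\log k)$ bits along a graph. A token will stop at every $q$th vertex of its path, and the offset of these stops will encode $\log q$ bits. Encodings that can drift in only one direction are familiar from the lower bounds of Lokshtanov, Marx, and Saurabh~\cite{LMS}. As in Lampis~\cite{Lampis}, the source problem is satisfiability on formulas of small pathwidth. The \emph{primal graph} of a formula joins two variables if they occur in a common clause.

\begin{theorem}\label{thm:lower}
Given a $3$-CNF formula $\varphi$ and a path decomposition of its primal graph with bags of size at most $p$, we can construct in polynomial time a graph, two minimum separators $A$ and $B$ of size $k=\Oh(p/\log p)$, and an integer $\ell$ such that $d(A,B)\le\ell$ if and only if $\varphi$ is satisfiable.
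\end{theorem}

Our graph consists of $k$ internally disjoint $s$-$t$-paths and of \emph{crossing edges} between internal vertices of different paths. The set $A$ consists of the first internal vertices and $B$ of the last ones, so both are minimum separators. Every separator of size $k$ has one token on each path. Conversely, such a set is a separator if and only if no crossing edge has one end strictly before the token of its path and the other end strictly after the token of its path.

A \emph{stop} of a sequence of jumps is a vertex that holds a token at some moment. The next lemma is essentially the argument on unskippable vertices in~\cite{MSR}.

\begin{lemma}\label{lem:skip}
Consider a sequence of jumps from $A$ to $B$, and a set $Q$ of consecutive internal vertices of one path that contains no stop. The vertices joined to $Q$ by crossing edges are stops, and they lie on distinct paths.
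\end{lemma}

\begin{proof}
Some jump moves a token from before $Q$ to after $Q$. Let $u$ be joined to $Q$ by a crossing edge. If $u$ were strictly before its token during this jump, the set preceding the jump would not be a separator. If $u$ were strictly after its token, the set following the jump would not be one. So all such vertices $u$ hold tokens at the same moment.
\end{proof}

To build sequences, we give each token a list of forward jumps from $A$ to $B$ at increasing real times. Let $\tin(v)$ be the time at which the token on the path of $v$ first lands on or after $v$, and let $\tout(v)$ be the time at which it first lands strictly after $v$. We set $\tin(v)=-\infty$ on $A$ and $\tout(v)=\infty$ on $B$. The \emph{interval} of $v$ is $[\tin(v),\tout(v)]$. It is a single point if $v$ is not a stop.

\begin{lemma}\label{lem:times}
Suppose that $\tin(u)<\tout(v)$ and $\tin(v)<\tout(u)$ for every crossing edge $\{u,v\}$. Then the jumps can be performed in order of time, with ties broken arbitrarily.
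\end{lemma}

\begin{proof}
Let $\{u,v\}$ be a crossing edge. If $u$ is strictly before its token after a jump at time $\theta$, then $\tin(v)<\tout(u)\le\theta$. So $v$ is not strictly after its token.
\end{proof}

The hypothesis holds for an edge if the two intervals have intersecting interiors, or if one of them is a point in the interior of the other.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $p\ge256$ and that $\varphi$ has at least one clause and no empty clause. Put $b=\lfloor\frac14\log_2p\rfloor$, $q=2^b$, and $D=q-1\ge3$.

\emph{Grouping the variables.}
Greedily give each Boolean variable a slot in $[p]$, so that variables sharing a bag have distinct slots. Split the slots into $m=\lceil p/b\rceil$ groups of size at most $b$. For bag $j$ and group $g$, create a variable $y_{j,g}\in\{0,\dots,D\}$. Its bits are the values of the Boolean variables of bag $j$ whose slots lie in $g$. Assign each clause to a bag containing its variables.

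For $j=1,2,\dots$ in turn, list the following constraints. First, for each clause assigned to bag $j$, require that it be satisfied. Next, unless bag $j$ is last, require for each $g$ that $y_{j,g}$ and $y_{j+1,g}$ agree on their common Boolean variables. The resulting constraints $C_1,\dots,C_M$ can be satisfied together if and only if $\varphi$ is satisfiable. Each involves at most three variables and has at least one satisfying tuple.

Discard unused variables. The \emph{span} of a variable is $[f,l]$, where $C_f$ and $C_l$ are the first and last constraints involving it. Put $y_{j,g}$ in the \emph{register} $(g,\,j\bmod2)$. There are at most $2m$ registers, and variables in the same register have disjoint spans.

\emph{The graph.}
Let $\theta_j=3jq$ and $L=\theta_M+q$. There are three kinds of paths.
\begin{itemize}
\item There are $D$ \emph{clock paths}, with internal vertices $r_1,\dots,r_L$. Each path carries one residue class of indices modulo $D$, in increasing order. Join $r_i$ to $r_{i'}$ whenever $0<|i-i'|<D$.
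\item Each register has two \emph{memory paths}. A variable $y$ with span $[f,l]$ gets a \emph{segment} of consecutive vertices $y^+_i$ on the first path and a segment of vertices $y^-_i$ on the second, for $\theta_f\le i<\theta_l+q$. Both segments have span $[f,l]$. Join $y^+_i$ and $y^-_i$ to $r_i$. Split each segment into \emph{blocks} of $q$ consecutive vertices. The \emph{offset} of a vertex with index $i$ is $i\bmod q$.
\item There are $q^3$ \emph{test paths}. Each tuple $\alpha$ satisfying $C_j$ gets a \emph{test vertex} $h_{j,\alpha}$, which forms a segment of span $[j,j]$. For fixed $j$, these vertices lie on distinct paths and form a clique. For each variable $y$ of $C_j$, join $h_{j,\alpha}$ to $y^+_{\theta_j+\alpha(y)}$ and to $y^-_{\theta_j+D-\alpha(y)}$.
\end{itemize}
Drop the memory and test paths that have no segment. On each of the others, order the segments by their spans. Insert a \emph{spacer} vertex before the first segment, after the last, and between any two consecutive segments. If a spacer lies between two segments and the earlier span ends at $l$, join the spacer to $r_i$ and $r_{i+D}$, where $i=\theta_l+q+1$.

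The graph has polynomial size, and $k\le D+4m+q^3=\Oh(p/\log p)$. Let $T$ be the total number of clock vertices, spacers, blocks, and test vertices. Set $\ell=T-M-k$.

\emph{From a sequence to an assignment.}
A sequence of at most $\ell$ jumps has at most $\ell+k=T-M$ stops. We apply Lemma~\ref{lem:skip} repeatedly. A clock vertex $r_i\notin A\cup B$ has the neighbors $r_{i+1}$ and $r_{i+1-D}$ on a common path, so it is a stop. For the same reason, every spacer is a stop. Any $q$ consecutive vertices of a memory segment include a stop, since the first and last of them are joined to $r_i$ and $r_{i+D}$ for some $i$. For each $j$, at most one test vertex of $C_j$ is not a stop, since these vertices form a clique.

This already accounts for $T-M$ stops. So each block has exactly one stop, and for each $j$ exactly one test vertex $h_{j,\alpha_j}$ is not a stop. Along a memory segment the offsets of the stops never increase, since an increase would leave $q$ consecutive vertices without a stop.

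Suppose that $y$ occurs in $C_j$ and $C_{j'}$ with $j<j'$. The memory neighbors of $h_{j,\alpha_j}$ and $h_{j',\alpha_{j'}}$ are stops. The two segments of $y$ therefore give
\[
\alpha_{j'}(y)\le\alpha_j(y)\qquad\text{and}\qquad D-\alpha_{j'}(y)\le D-\alpha_j(y).
\]
So the tuples $\alpha_j$ are consistent, and together they satisfy all constraints.

\emph{From an assignment to a sequence.}
Given a satisfying assignment, we time the jumps as follows.
\begin{itemize}
\item A clock token jumps from $r_i$ to $r_{i+D}$ at time $i$. The interval of $r_i$ is $[i-D,i]$, extended to infinity if $r_i\in A\cup B$.
\item If $y$ has value $a$, the tokens stop at offset $a$ on the segment $y^+$ and at offset $D-a$ on the segment $y^-$. A stop with index $i$ is reached at time $i-q+\frac12$ and left at time $i+\frac12$.
\item If $\alpha$ agrees with the assignment, the token jumps over $h_{j,\alpha}$ at time $\theta_j$. Otherwise it reaches $h_{j,\alpha}$ at time $\theta_j-q$ and leaves at time $\theta_j+q$.
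\end{itemize}
Every spacer is a stop. The jumps for a segment of span $[f,l]$ take place in $[\theta_f-q,\theta_l+q]$. Since $\theta_{l+1}-q=\theta_l+2q$, the times increase along each path. There are $T-M$ stops and hence $\ell$ jumps. It remains to check the hypothesis of Lemma~\ref{lem:times}.

Clock vertices joined by a crossing edge have intervals with intersecting interiors. A spacer between two segments has an interval containing $[\theta_l+q,\theta_l+2q]$, where $l$ ends the earlier span. The interior of this interval contains the time $\theta_l+q+1$, at which the intervals of its two clock neighbors meet.

For a memory vertex with index $i$, the interval contains $[i-D,i]$ if the vertex is a stop. Otherwise it is a point $i'+\frac12$ with $i-D\le i'\le i-1$, which lies in $(i-D,i)$. This handles the edge to $r_i$.

Finally, a memory vertex with index in $[\theta_j,\theta_j+q)$ has its interval inside $(\theta_j-q,\theta_j+q)$. This handles its edges to test vertices that are stops. The one remaining test vertex of $C_j$ has interval $\{\theta_j\}$. Its neighbors by crossing edges are the other test vertices of $C_j$ and memory stops with index in $[\theta_j,\theta_j+q)$. All of them have $\theta_j$ in the interior of their intervals. So Lemma~\ref{lem:times} gives $d(A,B)\le\ell$.
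\end{proof}

\begin{corollary}\label{cor:lower}
Suppose that $d(A,B)$ can be computed in time $2^{o(k\log k)}n^{\Oh(1)}$ for minimum separators. Then $3$-\textsc{SAT} can be solved in time $2^{o(p)}|\varphi|^{\Oh(1)}$ given a path decomposition as in Theorem~\ref{thm:lower}. Moreover, \textsc{CNF-SAT} with $N$ variables and clauses of any length can be solved in time $2^{o(N)}|\varphi|^{\Oh(1)}$.
\end{corollary}

\begin{proof}
The first statement holds because $k\log k=\Oh(p)$. For the second, split each long clause into a chain of clauses of length three, using new variables. The primal graph has a path decomposition in which each bag holds the $N$ original variables and at most two new ones.
\end{proof}

Corollary~\ref{cor:lower} does not rely on the Exponential Time Hypothesis, which recent manuscripts claim to refute. Kundu et al.~\cite{Kundu} list the absence of a subexponential algorithm for unrestricted \textsc{CNF-SAT} among the hypotheses not known to be ruled out by those claims.

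\section{Concluding Remarks}
Shortest sequences of jumps between separators have polynomial length, and finding one is fixed-parameter tractable in the number of tokens, with no minimality assumption. For minimum separators, the optimal dependence on $k$ is $2^{\Theta(k\log k)}$, under the hypothesis on \textsc{CNF-SAT} stated above.

The double exponential for large excess comes from the treewidth of the reduced graph. Marx, O'Sullivan, and Razgon~\cite{MOR} observe that this treewidth cannot be made polynomial in $k$ if all minimal separators of size at most $k$ are to be preserved. A faster algorithm may therefore have to preserve only the separators used by one shortest sequence. It would also be interesting to know whether the bound of Theorem~\ref{thm:np} is tight up to a constant factor for every excess.

\end{document}
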